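\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Estimates near Ricci vertices]{A short proof of the scalar curvature and distance estimates near Ricci vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
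We give short proofs of the main estimates of Jian, Song and Tian for finite time solutions of the K\"ahler-Ricci flow. The Li-Yau type estimate for the Ricci potential, and with it the Type I scalar curvature bound near a Ricci vertex, follows from two barrier comparisons of a few lines each. The Harnack and distance estimates are then deduced from Perelman's entropy formulas, without heat kernel bounds or reduced geometry.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} preserves the K\"ahler condition. In the analytic minimal model program of Song and Tian \cite{ST3}, its finite time singularities are expected to carry out the contractions of birational geometry. A first step in studying them is to bound scalar curvature and distances at the parabolic scale.

Let $X$ be a projective manifold of complex dimension $n$, and let $\omega_0$ be a K\"ahler form with rational class. Consider the flow
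\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-\ric(\omega),\qquad \omega(0)=\omega_0,
\end{equation}
with associated metrics $g(t)$ and scalar curvature $R$. We assume that the first singular time is finite, normalize it to be $1$, and write
$$\tau=1-t.$$
By Kawamata's base point free theorem, the limiting class $\vartheta=[\omega_0]-[\ric(\omega_0)]$ defines a surjective holomorphic map
$$\Phi:X\to Y\subset\CP^N$$
with connected fibres onto a normal variety, and $\vartheta$ is the pullback of a multiple of the Fubini-Study class.

When $Y$ is a point, Perelman proved that $|R|\le C/\tau$ and $\diam X\le C\sqrt\tau$ (see \cite{SeT}). For general $Y$, Zhang \cite{Zh} proved $R\le C/\tau^2$. Jian, Song and Tian \cite{JST} obtained the Type I rate near certain points, which they called Ricci vertices, and conjectured Perelman's bounds for every fibre of $\Phi$. Jian and Song have recently proved this conjecture \cite{JS2,JS3}. Their global scalar curvature bound is stronger than Theorem \ref{scalar} below, but its proof passes through Bamler's compactness and structure theory and a vanishing theorem on singular shrinkers. We do not use it.

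In this note we give elementary proofs of the four principal estimates of \cite{JST}, namely Theorems 1.3, 1.5, 1.6 and 1.7 there. We do not revisit the applications in \cite[Section 2]{JST}.

\subsection{The scalar curvature and Li-Yau type estimates}

Fix a smooth closed real $(1,1)$-form $\theta_Y$ on $Y$ with $\theta=\Phi^*\theta_Y\in\vartheta$. Smoothness is understood through local embeddings of $Y$, and no positivity is assumed.

\begin{definition}[\cite{JST}]
The \emph{Ricci potential} associated to $\theta_Y$ is the function $v$ on $X\times[0,1)$ determined by
$$\tau\ddbar v=\omega-\tau\ric(\omega)-\theta,\qquad \min_X v(\cdot,t)=1.$$
A \emph{Ricci vertex} at time $t$ is a minimum point of $v(\cdot,t)$.
\end{definition}

\begin{theorem}\label{scalar}
There is $C=C(n,g_0,\theta_Y)$ such that, if $p$ is a Ricci vertex at time $t\in[0,1)$, then for all $x\in X$,
$$\tau|R(x,t)|\le C\left(1+\frac{d_t(x,p)^2}{\tau}\right).$$
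\end{theorem}

This comes from the following estimate of Li-Yau type.

\begin{theorem}\label{liyau}
There is $C=C(n,g_0,\theta_Y)$ such that on $X\times[0,1)$,
$$\frac{|\Delta v|}{v}+\frac{|\nabla v|^2}{v}\le\frac C\tau.$$
\end{theorem}

The proof in \cite{JST} adapts Perelman's, and it is also the one sketched in \cite{Xiao}. One passes to the normalized Monge-Amp\`ere flow, chooses a comparison function for each final time, and computes the evolution of two quotients. In the gradient estimate the drift term must be split, with a small parameter, to produce a negative quartic term.

We also use the maximum principle, but we differentiate no quotient and never use the vanishing of a gradient at an extremum. We replace $\tau v$ by one comparable function $W$ with $(\partial_t-\Delta)W$ bounded. When $\theta=0$, Kato's inequality makes $|\nabla W|$ a subsolution of the heat equation, while $\sqrt W$ is a strict supersolution wherever $|\nabla W|/\sqrt W$ is large. Hence $|\nabla W|$ can never reach $\Lambda\sqrt W$ if $\Lambda$ is large. Similarly, $2|\nabla W|^2+\tau^2R$ can never reach $\Lambda W$. For general $\theta$, it suffices to subtract the energy density of $\Phi$ from the constant $\Lambda$.

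Several ingredients are borrowed. Adding a gradient term to $R$ to absorb $|\ric|^2$ goes back to Perelman \cite{SeT}. Using the good term in the Schwarz lemma to absorb derivatives of $\tr_\omega\theta$ is an idea from \cite{ST1,ST2,Zh}. The control of the minimum of the potential in Lemma \ref{normal} is the observation of \cite[Lemma 4.2]{JST}, and the unnormalized potential of Lemma \ref{potential} is the one used in \cite{JS1,JS2}. All of these steps are proved below.

\subsection{The distance and Harnack estimates}

Fix a smooth K\"ahler metric $g_Y$ on $Y$, with length distance $d_Y$, and put
$$\cB(p,r)=\{x\in X: d_Y(\Phi(x),\Phi(p))<r\}.$$
Diameters of subsets are measured in $(X,g(t))$.

\begin{theorem}\label{distance}
For each $A>0$ there is $C=C(n,g_0,\theta_Y,g_Y,A)$ with the following property. If $p$ is a Ricci vertex at time $t\in[0,1)$ and $\vol_{g(t)}\cB(p,2\sqrt\tau)\le A\tau^n$, then
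$$\diam\big(\cB(p,\sqrt\tau),g(t)\big)\le C\sqrt\tau,\qquad \sup_{\cB(p,\sqrt\tau)}|R(\cdot,t)|\le \frac C\tau.$$
In particular, both bounds hold on the fibre of $\Phi$ through $p$.
\end{theorem}

In \cite{JST} the volume bound is assumed on the larger tube $\cB(p,10\sqrt\tau)$. The mechanism behind Theorem \ref{distance} is a Harnack estimate valid on any Ricci flow. Its notation is recalled in Section \ref{background}.

\begin{theorem}\label{harnack}
Let $(M,g(t))_{t\in[0,1)}$ be a Ricci flow on a closed manifold of real dimension $m$, and let $u$ be a positive $C^1$ function on $M\times[0,1)$. Let $B>0$, $\delta\in(0,\frac12]$, $t_0\in[\frac12,1)$ and $r=\delta\sqrt{1-t_0}$. Assume that
\begin{enumerate}
\item $\mu(g(0),\sigma)\ge-B$ for $0<\sigma<2$;
\item $|\partial_t\log u|+|\nabla\log u|^2\le B/(1-t)$;
\item $V\subset M$ is open and $\vol_{g(t_0)}V\le B(1-t_0)^{m/2}$;
\item $U\subset M$ is connected, and for each $x\in U$ the point $(x,t_0+r^2)$ has an $H_m$-center $(z,t_0)$ with $B_{g(t_0)}(z,\sqrt{2H_m}\,r)\subset V$.
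\end{enumerate}
Then $\sup_U u(\cdot,t_0)\le C\inf_U u(\cdot,t_0)$, where $C=C(m,B,\delta)$.
\end{theorem}

As in \cite{JST,JST2}, we show that every value of $\log u$ on $U$ accounts for a definite volume in $V$, and then count. In those papers the volume is found by combining reduced geodesics, Gaussian heat kernel bounds, Wasserstein distances and Bamler's noncollapsing theorem at $H_m$-centers \cite{Bam}. We find it by inserting a cutoff of the conjugate heat kernel into Perelman's logarithmic Sobolev inequality.

\medskip

Section \ref{background} lists the standard facts that we use, and Section \ref{basic} constructs $W$. Theorems \ref{scalar} and \ref{liyau} are proved in Section \ref{gradient}, and Theorems \ref{distance} and \ref{harnack} in Section \ref{sechar}.

\section{Background on the Ricci flow}\label{background}

\subsection{Conventions and evolution equations}

Along \eqref{flow} we write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$, $R=\tr_\omega\ric$ and $\Box=\partial_t-\Delta$. We scale the Riemannian metric as $g=4\re(g_{i\bar j}dz^i\otimes d\bar z^j)$. Then $\partial_tg=-2\ric_g$, and $\Delta$, $|\nabla f|$, $R$ agree with their Riemannian counterparts. Other conventions only change the constants.

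We have the standard identities
\begin{gather}
\partial_t\ric=\ddbar R,\qquad \Box R=|\ric|^2,\label{evolR}\\
\Box|\nabla f|^2=-|\nabla\nabla f|^2-|\nabla\onabla f|^2+2\re\langle\nabla\Box f,\nabla f\rangle\label{bochner}
\end{gather}
for real $f$. In particular $R\ge\min_X R(\cdot,0)$. Kato's inequality $2|\nabla|\nabla f||\le|\nabla\nabla f|+|\nabla\onabla f|$ turns \eqref{bochner} into
\begin{equation}\label{kato}
\Box|\nabla f|\le|\nabla\Box f|\qquad\text{where }\nabla f\neq0.
\end{equation}

\subsection{Entropy and the conjugate heat kernel}

This subsection is used only in Section \ref{sechar}. Let $g(s)$ be a Ricci flow on a closed manifold $M^m$. The conjugate heat kernel $K$ based at $(x,t)$ is the positive solution of $\partial_sK=-\Delta K+RK$, $s<t$, for which the probability measures $d\nu_{x,t;s}=K\,dV_{g(s)}$ tend to $\delta_x$ as $s\to t$. Following \cite{Bam}, $(z,s)$ is an \emph{$H_m$-center} of $(x,t)$ if
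$$\int d_s(z,\cdot)^2\,d\nu_{x,t;s}\le H_m(t-s),\qquad H_m=\tfrac12(m-1)\pi^2+4.$$
Perelman's entropy is
$$\mu(g,\sigma)=\inf_\chi\int\Big(\sigma\big(4|\nabla\chi|^2+R\chi^2\big)-\chi^2\log\chi^2\Big)dV-\frac m2\log(4\pi\sigma)-m,$$
where $\chi$ ranges over Lipschitz functions with $\int\chi^2dV=1$. We quote three facts from \cite[Sections 1, 3, 4]{Per}; see also \cite{KL,Top}.

\begin{enumerate}
\item[(P1)] The quantity $\cF(s)=\int(|\nabla K|^2/K+RK)\,dV$ satisfies $\cF'\ge\frac2m\cF^2$. Hence $\cF(s)\le\frac{m}{2(t-s)}$ (compare \cite[Proposition 5.13]{Bam}).
\item[(P2)] We have $\mu(g(t),\sigma)\ge\mu(g(0),t+\sigma)$, and $\mu(g(0),\cdot)$ is bounded below on $(0,1]$.
\item[(P3)] There is $\kappa=\kappa(g(0))>0$ such that, if $t<1$, $r\le1$ and $|R|\le r^{-2}$ on $B_{g(t)}(x,r)$, then $\vol_{g(t)}B_{g(t)}(x,r)\ge\kappa r^m$.
\end{enumerate}

\section{The Ricci potential and basic estimates}\label{basic}

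In this section and the next, $C$ denotes constants depending only on $n$, $g_0$ and $\theta_Y$.

\begin{lemma}\label{potential}
For every smooth closed real $(1,1)$-form $\alpha\in\vartheta$ on $X$, there is a smooth function $w_\alpha$ on $X\times[0,1)$, bounded above, such that
$$\ddbar w_\alpha=\omega-\tau\ric-\alpha,\qquad \partial_tw_\alpha=n-\tau R,\qquad\Box w_\alpha=\tr_\omega\alpha.$$
\end{lemma}

\begin{proof}
Solve the first equation at $t=0$ by the $\partial\overline\partial$-lemma, and use the second to define $w_\alpha$ for $t>0$. The first equation persists because $\partial_t(\omega-\tau\ric)=-\tau\ddbar R$ by \eqref{evolR}. Its trace gives the third. The upper bound follows from $R\ge-C$.
\end{proof}

Next we recall the parabolic Schwarz lemma \cite{ST1,Zh}. Scale the Fubini-Study metric so that $\beta=\Phi^*\omega_{FS}\in\vartheta$, and put
$$\psi=\tr_\omega\beta=|\partial\Phi|^2,\qquad E=|\nabla\partial\Phi|.$$

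\begin{lemma}\label{schwarz}
On $X\times[0,1)$ we have
$$\psi+|\theta|_\omega\le C,\qquad \Box\psi\le C-E^2,\qquad|\nabla\psi|+|\nabla\tr_\omega\theta|\le C(1+E).$$
\end{lemma}

\begin{proof}
In the Chern-Lu formula for $\Delta\psi$, the Ricci term is equal to $\partial_t\psi$. Hence $\Box\psi\le-E^2+C_0\psi^2$, where $C_0$ depends only on the curvature of $\omega_{FS}$. Since $|\nabla\psi|^2\le\psi E^2$, we get $\Box(\log\psi-C_0w_\beta)\le0$ wherever $\psi>0$. As $w_\beta$ is bounded above, the maximum principle gives $\psi\le C$. The bounds for $\Box\psi$ and $\nabla\psi$ follow.

Local embeddings of $Y$ extend holomorphically to open subsets of $\CP^N$. So a partition of unity gives a smooth $(1,1)$-form $\Theta$ on $\CP^N$, not necessarily closed, with $\theta=\Phi^*\Theta$. Thus $|\theta|_\omega\le C\psi$. Differentiating $\tr_\omega\theta=g^{i\bar j}\Theta_{a\bar b}\Phi^a_i\overline{\Phi^b_j}$ gives $|\nabla\tr_\omega\theta|\le C(\psi^{3/2}+\psi^{1/2}E)$.
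\end{proof}

The function $v$ need not be differentiable in $t$. We replace it once and for all by a smooth function.

\begin{lemma}\label{normal}
There are constants $a_1$ and $b$ such that $W=w_\theta-a_1+b\tau$ satisfies
\begin{equation}\label{comparable}
\tau\le\tau v\le W\le C\tau v,\qquad W\le C,\qquad |\Box W|\le C.
\end{equation}
Moreover, $W-\tau v$ depends only on $t$, and $\Box W=\tr_\omega\theta-b$.
\end{lemma}

\begin{proof}
Let $a(t)=\min_Xw_\theta(\cdot,t)$, so that $\tau v=w_\theta-a(t)+\tau$. By the last two lemmas, there is $L>0$ with $\partial_tw_\theta\le L$ and $|\Box w_\theta|\le L$. The first bound makes $a(t)-Lt$ nonincreasing. The second makes $a(t)+Lt$ nondecreasing, by the maximum principle. Thus $a(t)$ has a limit $a_1$ as $t\to1$, and $|a(t)-a_1|\le L\tau$. With $b=L+1$ we get
$$W-\tau v=a(t)-a_1+L\tau\in[0,2L\tau].$$
Since $v\ge1$ and $w_\theta\le C$, all the claims follow.
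\end{proof}

\section{Gradient and Laplacian estimates for the Ricci potential}\label{gradient}

\subsection{Two barriers}

Let $f=\sqrt W$, so that $f\le C$, and $f\ge1$ at $t=0$. For a large constant $\Lambda$, put
$$\lambda=\Lambda-\psi\ge\Lambda/2\ge1.$$
By Lemmas \ref{schwarz} and \ref{normal},
\begin{equation}\label{lambda}
\Box\lambda\ge E^2-C,\qquad|\nabla\lambda|+|\nabla\Box W|\le C(1+E).
\end{equation}
Here and below, $C$ is independent of $\Lambda$.

We use the maximum principle in the following form. If a continuous function $Z$ is positive at $t=0$ but not on all of $X\times[0,1)$, then it has a zero at some earliest time. If $Z$ is smooth near that zero, then $\Box Z\le0$ there.

\begin{proposition}\label{gradW}
On $X\times[0,1)$ we have $|\nabla W|\le C\sqrt W$.
\end{proposition}

\begin{proof}
The function $Z=\lambda f-|\nabla W|$ is positive at $t=0$ if $\Lambda$ is large. Suppose it has a first zero. At that point $|\nabla f|=\lambda/2$. In particular $\nabla W\ne0$, so $Z$ is smooth nearby, and
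$$f\,\Box f=|\nabla f|^2+\tfrac12\Box W\ge\tfrac14\lambda^2-C.$$
By \eqref{kato} and \eqref{lambda}, at the same point,
\begin{align*}
f\,\Box Z&\ge\lambda f\,\Box f+f^2\,\Box\lambda-2f|\nabla\lambda||\nabla f|-f|\nabla\Box W|\\
&\ge\tfrac14\lambda^3+(fE)^2-C\lambda fE-C\lambda\\
&\ge\tfrac14\lambda^3-C\lambda^2.
\end{align*}
This is positive if $\Lambda$ is large, a contradiction. Hence $|\nabla W|<\Lambda f$.
\end{proof}

\begin{proposition}\label{scalarW}
On $X\times[0,1)$ we have $\tau^2R\le CW$.
\end{proposition}

\begin{proof}
The function $Z=\lambda W-2|\nabla W|^2-\tau^2R$ is positive at $t=0$ if $\Lambda$ is large. Suppose it has a first zero. At that point, Proposition \ref{gradW} and $W\ge\tau$ give, for large $\Lambda$,
$$\tau R\ge(\lambda-C)\frac W\tau\ge\frac\lambda2.$$
So $R>0$ and $\rho:=\tau|\ric|\ge\lambda/(2\sqrt n)$ there. Since $\ddbar W=\omega-\tau\ric-\theta$, we have $|\nabla\onabla W|\ge\rho-C$, and hence $2|\nabla\onabla W|^2\ge\frac32\rho^2-C$. Using \eqref{evolR}, \eqref{bochner}, \eqref{lambda} and $|\nabla W|\le Cf$, we obtain
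\begin{align*}
\Box(\lambda W)&\ge(fE)^2-CfE-C\lambda,\\
-\Box(2|\nabla W|^2)&\ge\tfrac32\rho^2-CfE-C,\\
-\Box(\tau^2R)&=-\rho^2+2\tau R\ge-\rho^2.
\end{align*}
Adding these gives
$$\Box Z\ge\tfrac12\rho^2-C\lambda\ge\frac{\lambda^2}{8n}-C\lambda.$$
This is positive if $\Lambda$ is large, a contradiction. Hence $\tau^2R<\Lambda W$.
\end{proof}

\subsection{Proofs of Theorems \ref{scalar} and \ref{liyau}}

We have $\nabla W=\tau\nabla v$, $W\le C\tau v$ and $R\ge-C$. The two propositions therefore give
\begin{equation}\label{both}
\tau|\nabla v|^2+\tau|R|\le Cv.
\end{equation}
Since $\tau\Delta v=n-\tau R-\tr_\omega\theta$ and $v\ge1$, we also get $\tau|\Delta v|\le Cv$. This proves Theorem \ref{liyau}.

By \eqref{both}, $\sqrt v$ is $C\tau^{-1/2}$-Lipschitz on $(X,g(t))$. It equals $1$ at a Ricci vertex $p$, so $v(x,t)\le C(1+d_t(x,p)^2/\tau)$. Inserting this into \eqref{both} proves Theorem \ref{scalar}. \qed

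\section{The Harnack estimate and the distance estimate}\label{sechar}

\subsection{Harnack estimate on a Ricci flow}

We first work at unit scale. Let $(M^m,g(s))_{s\in[0,1]}$ be a Ricci flow on a closed manifold with
\begin{equation}\label{unit}
R\ge-B,\qquad\mu(g(0),1)\ge-B.
\end{equation}
Write $\nu_x=\nu_{x,1;0}$. Volumes are taken at time $0$, and constants depend only on $m$ and $B$.

\begin{lemma}\label{kernel}
Let $x\in M$.
\begin{enumerate}
\item Every Lipschitz function $F$ on $M\times[0,1]$ satisfies
$$\int F(\cdot,0)\,d\nu_x\le F(x,1)+\sup|\partial_sF|+C\sup|\nabla F|.$$
\item If $\eta:M\to[0,1]$ is $2B$-Lipschitz for $g(0)$ and $\int\eta\,d\nu_x\ge\frac18$, then $\vol\{\eta>0\}\ge C^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the conjugate heat kernel based at $(x,1)$. By (P1) and $R\ge-B$,
\begin{equation}\label{fisher}
\int\Big(\frac{|\nabla K|^2}{K}+|R|K\Big)dV_{g(s)}\le\frac C{1-s}.
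\end{equation}
For almost every $s$,
$$\frac d{ds}\int FK\,dV=\int\big(K\partial_sF+\langle\nabla F,\nabla K\rangle\big)dV.$$
By \eqref{fisher} and the Cauchy-Schwarz inequality, $\int|\nabla K|\,dV\le C(1-s)^{-1/2}$. Integrating over $s\in[0,1)$ proves (1).

For (2), work at $s=0$ and let $\chi=\eta\sqrt K/\|\eta\sqrt K\|_{L^2}$. The denominator is at least $\frac18$, so \eqref{fisher} gives $\int(4|\nabla\chi|^2+R\chi^2)\,dV\le C$. By Jensen's inequality and the definition of $\mu$,
$$\log\vol\{\eta>0\}\ge-\int\chi^2\log\chi^2\,dV\ge\mu(g(0),1)-C\ge-C.$$
This proves (2).
\end{proof}

\begin{proposition}\label{osc}
Assume \eqref{unit}, and let $h$ be a $C^1$ function on $M\times[0,1]$ with $|\partial_sh|+|\nabla h|\le B$. Let $U\subset M$ be connected, and let $V\subset M$ be open with $\vol V\le B$. Suppose that for each $x\in U$ there is a function $G_x\ge0$ on $M$, $B$-Lipschitz for $g(0)$, with
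$$\{G_x<1\}\subset V,\qquad\int G_x\,d\nu_x\le\tfrac34.$$
Then the oscillation of $h(\cdot,0)$ on $U$ is at most $C(m,B)$.
\end{proposition}

\begin{proof}
Fix $x\in U$ and let $F=|h-h(x,0)|$. Since $F(x,1)\le B$, Lemma \ref{kernel}(1) gives $\int F(\cdot,0)\,d\nu_x\le L/8$ for some $L=L(m,B)\ge1$. Lemma \ref{kernel}(2) then applies to
$$\eta=\max\{0,\ 1-G_x-F(\cdot,0)/L\}.$$
It shows that $S_x=V\cap\{|h(\cdot,0)-h(x,0)|<L\}$ has volume at least $C^{-1}$.

Suppose the oscillation exceeds $2Lk$ for an integer $k$. Since $U$ is connected, it contains $k+1$ points whose values of $h(\cdot,0)$ are spaced $2L$ apart. The corresponding sets $S_x$ are disjoint subsets of $V$, so $k+1\le CB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Consider the flow $r^{-2}g(t_0+r^2s)$, $s\in[0,1]$. We have the standard bound $R\ge-m/(2t)\ge-m$ for $t\ge\frac12$. Together with (P2), this gives \eqref{unit} after enlarging $B$. Since $1-t\ge r^2$ on $[t_0,t_0+r^2]$, the function $h=\log u$ has bounded derivatives in the rescaled flow. The rescaled volume of $V$ is at most $B\delta^{-m}$. For $x\in U$, take $z$ from hypothesis (4) and let
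$$G_x=\frac{d_{t_0}(z,\cdot)}{\sqrt{2H_m}\,r}.$$
Then $\{G_x<1\}\subset V$, and $\int G_x\,d\nu_x\le1/\sqrt2<\frac34$ by the Cauchy-Schwarz inequality. Proposition \ref{osc} applies.
\end{proof}

\subsection{Proof of Theorem \ref{distance}}

Propositions \ref{gradW} and \ref{scalarW}, together with $\partial_tW=n-b-\tau R$ and $W\ge\tau$, give
\begin{equation}\label{logW}
|\partial_t\log W|+|\nabla\log W|^2\le C/\tau\qquad\text{on }X\times[0,1).
\end{equation}
Now fix $t$ and $p$ as in the theorem, and put $U=\cB(p,\sqrt\tau)$ and $V=\cB(p,2\sqrt\tau)$. Balls for a length distance are connected, and $\Phi$ is a closed map with connected fibres. So $U$ is connected. By Lemma \ref{schwarz}, the map $\Phi:X\to(Y,d_Y)$ is Lipschitz at all times, with a uniform constant.

Let $r=\delta\sqrt\tau$ with $\delta\le\frac12$, and consider the flow $r^{-2}g(t+r^2s)$, $s\in[0,1]$. By (P2) and $R\ge-C$, it satisfies \eqref{unit} with $B$ independent of $t$ and $\delta$. For $x\in U$, let
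$$G_x=d_Y(\Phi(x),\Phi(\cdot))/\sqrt\tau.$$
Then $\{G_x<1\}\subset V$. The function $G_x$ is independent of $s$, vanishes at $x$, and is $C\delta$-Lipschitz for each rescaled metric. Lemma \ref{kernel}(1) gives $\int G_x\,d\nu_x\le C\delta$, and we fix $\delta$ so that this is at most $\frac34$.

From now on constants may also depend on $A$. The rescaled volume of $V$ is at most $A\delta^{-2n}$, so by \eqref{logW} we may apply Proposition \ref{osc} to $h=\log W$. Since $W(p,t)\le C\tau$, we conclude that $W\le C\tau$, and hence $v\le C$, on $U$ at time $t$. By \eqref{both}, $|R|\le C/\tau$ on $B_{g(t)}(x,\sqrt\tau)$ for every $x\in U$. This proves the scalar curvature bound.

Finally, choose a small uniform $\varepsilon>0$ such that, for every $x\in U$, the ball $B_{g(t)}(x,\varepsilon\sqrt\tau)$ lies in $V$ and has $|R|\le\varepsilon^{-2}\tau^{-1}$. By (P3), its volume is at least $\kappa\varepsilon^{2n}\tau^n$. If $\sup_Ud_t(p,\cdot)>2k\varepsilon\sqrt\tau$, then the connected set $U$ contains points at distances $2j\varepsilon\sqrt\tau$ from $p$ for $j=0,\dots,k$. The balls of radius $\varepsilon\sqrt\tau$ about these points are disjoint, so $(k+1)\kappa\varepsilon^{2n}\le A$. This proves the diameter bound. \qed

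\begin{remark}
In \cite[Section 6]{JST} the tubes are defined by balls of $\CP^N$, and the proof there uses that these balls meet $Y$ in connected sets. Our proof uses only that $\Phi$ is uniformly Lipschitz and that $U$ is connected, so it applies unchanged in that setting. Without connectedness, it gives the conclusion on the component of the tube containing $p$, which contains the whole fibre through $p$.
\end{remark}

\end{document}
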